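# A short proof that one q-ary edit can be corrected with log n + O(1) redundant bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Chee, Gabrys, Kiah and Nguyen constructed quaternary codes of length $n$ that correct one insertion, deletion or substitution, have redundancy $\log n+O(\log\log n)$, and are encoded and decoded in linear time. Gabrys, Guruswami, Ribeiro and Wu later simplified the proof. Both proofs first recode the message into a constrained set of words. We give a short, self-contained proof based on a checksum that works for all words and treats the three kinds of error by one identity. The proof applies to every fixed alphabet, gives a systematic encoder, and lowers the redundancy to the optimal $\log n+O(1)$.

## 1. Introduction

Fix $q\ge2$ and let $\Sigma=\{0,\dots,q-1\}$. An *edit* is the insertion, deletion or substitution of one letter. Two words are *near* each other if one arises from the other by at most one edit. An encoder $\Sigma^k\to\Sigma^n$ *corrects one edit* if the message can be recovered from every word near its codeword. Its *redundancy* is $(n-k)\log q$ bits, where $\log=\log_2$. As usual for these codes, running time counts arithmetic operations on $O(\log n)$-bit integers.

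### Previous results

The Hamming bound shows that more than $\log n$ redundant bits are needed. For $q=2$, Levenshtein [4] achieved $\log n+O(1)$ with the Varshamov–Tenengolts (VT) checksum $\sum_i ix_i$. For larger alphabets this checksum fails. For example, it takes the same value on $102$ and $021$, which are both near $02$. The main theorem of Cai, Chee, Gabrys, Kiah and Nguyen overcomes this.

> **Theorem** [1]. For $q=4$ there is an encoder that corrects one edit, has redundancy $\log n+O(\log\log n)$, and has linear-time encoding and decoding.

The simplest earlier proof we know is due to Gabrys, Guruswami, Ribeiro and Wu [2]. They also prove that codes exist with redundancy $\log n+\log\log n+7+o(1)$ for $q=4$, and $\log n+O_q(\log\log n)$ in general. Sun and Ge [7] obtain $\log n+\log\log n+O_q(1)$ when $q$ is a power of two.

Ye and Ge [9, §I] review the state of the art as of October 2026, and the non-binary single-edit bounds they list all contain a $\log\log n$ term. They ask, for the more general model of bounded substring edits, whether such a term can be replaced by a constant.

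### What is new

**Theorem 1.** *Fix $q\ge2$. Given $n$, put*
$$\ell=\big\lceil\log_q\big(3^{q+1}\cdot4q^2n\big)\big\rceil,\qquad k=n-\ell-3,$$
*and suppose $k\ge1$. There is an explicit systematic encoder $\Sigma^k\to\Sigma^n$ that corrects one edit and has $O(n)$-time encoding and decoding. Its redundancy is $\log n+O_q(1)$. For $q=4$ it is at most $\lceil\log n\rceil+21$ bits.*

Reading pairs of bits as quaternary letters, this contains the theorem of [1]. To our knowledge, redundancy $\log n+O_q(1)$ was not previously known for any $q\ge3$, even without efficient algorithms.

The proof is simpler because it drops whole components of the earlier ones.

| | Cai et al. [1] | Gabrys et al. [2] | Here |
|---|---|---|---|
| Restriction on words | balanced sums in all long windows | bounded runs in two subsequences | none |
| Recoding of the message | sequence replacement | run-length replacement | none |
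| Auxiliary code | shifted VT code | a second single-edit code, for the checksums | none |
| The three error types | separate decoders | separate decoders | one identity, one decoder |

The new idea is to multiply the weight of each letter by the number of descents before it, instead of by its position. The complete proof is in Sections 2–4 and uses no outside result. Section 5 shows that the same computation also gives the other order-optimal encoder of [1], for insertions and deletions only. We do not revisit the burst and GC-balanced variants in [1].

**Credit.** The use of descents for deletion correction is due to Tenengolts [8]. Letter weights and letter counts come from [2]. Checksums indexed by runs or segments appear in [5], [3] and [9]. Appending checksums after a marker follows [8] and [1].

## 2. The checksum

Let $D(x)$ be the number of *descents* of a word $x$, that is, of indices $i$ with $x_i>x_{i+1}$. Note that $D(ucv)=D(uc)+D(cv)$ for words $u,v$ and a letter $c$. We write $[P]$ for $1$ if $P$ holds and $0$ otherwise.

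**Lemma 2.** *Let $a,b$ be letters and $v$ a nonempty word.*

*(i) Inserting a letter into a word raises $D$ by $0$ or $1$. Hence an edit changes $D$ by at most $1$.*

*(ii) $D(ava)\le(1-1/q)\,|av|$, and $D(ava)=0$ only if every letter of $v$ equals $a$.*

*(iii) $|D(ava)-D(bvb)|\le1$.*

*Proof.* (i) This is clear for an insertion at either end. Inserting $a$ between $c$ and $e$ adds $[c>a]+[a>e]-[c>e]$, which is $0$ or $1$ by transitivity. A substitution is a deletion followed by an insertion.

(ii) Let $d=D(ava)$. The $|av|$ successive differences of $ava$ sum to zero. Of these, $d$ are at most $-1$ and the rest lie between $0$ and $q-1$. So $d\le(q-1)(|av|-d)$, and if $d=0$ all the differences vanish.

(iii) We have $D(cvc)=[c>v_1]+D(v)+[v_{|v|}>c]$. The first bracket is nondecreasing in $c$ and the second is nonincreasing. ∎

Give the letter $c$ the *weight*
$$w(c)=2q(q-1)+2c+1 .$$
The weights are distinct odd numbers between $2q(q-1)$ and $2q^2$. For $q=4$ they are $25,27,29,31$. The weight of a word is the sum of the weights of its letters. Lemma 2(ii) gives
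$$D(ava)\,w(a)\ \le\ 2q(q-1)\,|av|\ <\ w(av).\tag{1}$$

The *level* of the $i$-th letter of $x$ is $D(x_1\cdots x_i)$. Our checksum is the sum of level times weight:
$$S(x)=\sum_i D(x_1\cdots x_i)\,w(x_i).$$
For example, when $q=4$ we have $S(102)=54$ and $S(021)=27$.

The key lemma says that $D$ and $S$ together detect both the swap of two letters and the move of one letter. We regard a move as a swap with the empty word.

**Lemma 3.** *Let $p,v,s$ be words, let $a$ be a letter, and let $b$ be a letter or the empty word. Suppose that*
$$x=p\,a\,v\,b\,s\qquad\text{and}\qquad x'=p\,b\,v\,a\,s$$
*are distinct and that $D(x)=D(x')$. Then $0<|S(x)-S(x')|<2w(x)$.*

*Proof.* Match the letters of $x$ with those of $x'$ as the notation indicates. The *shift* of a letter is its level in $x$ minus its level in $x'$. Then $S(x)-S(x')$ is the sum of shift times weight. Letters of $p$ have shift $0$. Letters of $s$ have shift $D(x)-D(x')$, which is also $0$.

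If $v$ is empty, then $b$ is a letter other than $a$. By Lemma 2(i), the shifts of $a$ and $b$ are
$$D(pa)-D(pba)\in\{-1,0\}\qquad\text{and}\qquad D(pab)-D(pb)\in\{0,1\}.$$
They differ by $[a>b]+[b>a]=1$. So $S(x)-S(x')$ is $-w(a)$ or $w(b)$, and we are done.

Now let $v$ be nonempty. All its letters have shift $\varepsilon=D(pav)-D(pbv)$, and $|\varepsilon|\le1$ by Lemma 2(i). Appending the same letter to $pav$ and $pbv$ preserves this difference. So the shifts of $a$ and of $b$ (if present) are
$$
\begin{aligned}
D(pa)-D(pbva)&=\varepsilon+D(pa)-D(pava)=\varepsilon-D(ava),\\
D(pavb)-D(pb)&=\varepsilon+D(pbvb)-D(pb)=\varepsilon+D(bvb).
\end{aligned}
$$
Put $W=w(avb)$, $A=D(ava)\,w(a)$ and $B=D(bvb)\,w(b)$, so that $B=0$ if $b$ is empty. Summing over all letters gives
$$S(x)-S(x')=\varepsilon W+B-A.\tag{2}$$
By (1), both $A$ and $B$ lie in $[0,W)$. Hence (2) has absolute value less than $2W\le2w(x)$, and it can vanish only if $A=B$. Suppose that $A=B$.

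- If $b$ is empty, then $D(ava)=0$. By Lemma 2(ii) every letter of $v$ equals $a$. Thus $x=x'$, a contradiction.
- If $b$ is a letter, then $b\ne a$. The weights are odd, so $D(ava)$ and $D(bvb)$ have the same parity. By Lemma 2(iii) they are equal. Since $w(a)\neq w(b)$, both are zero. Thus every letter of $v$ equals both $a$ and $b$, a contradiction. ∎

## 3. Recovering a word from its sketch

For $x\in\Sigma^m$ with $m\le n$, the *sketch* $h(x)$ consists of

- the number of occurrences of each letter in $x$, modulo $3$;
- $D(x)$ modulo $3$;
- $S(x)$ modulo $4q^2n$.

It takes at most $3^{q+1}\cdot4q^2n$ values, so it can be written in base $q$ with $\ell$ letters.

**Proposition 4.** *Every $x\in\Sigma^m$ can be recovered in time $O(n)$ from $m$, $h(x)$ and any word $y$ near $x$.*

*Proof.* **Uniqueness.** Suppose that distinct words $x,x'\in\Sigma^m$ are both near $y$ and have the same sketch. An edit changes $D$ and each letter count by at most $1$. So the values of these quantities on $x$ and $x'$ differ by at most $2$. Being congruent modulo $3$, they are equal. Thus $D(x)=D(x')$, and $x'$ is a rearrangement of $x$.

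If $|y|=m$, then $x$ and $x'$ differ in at most two positions, so they differ by a swap of two letters. If $|y|=m\pm1$, they arise from $y$ by deleting, or by inserting, the same letter $a$ at different places. They are then $pavs$ and $pvas$, in some order.

In every case Lemma 3 gives $0<|S(x)-S(x')|<4q^2n$. This contradicts $h(x)=h(x')$.

**Algorithm.** Try all $O(n)$ words of length $m$ near $y$, and output the one with the correct sketch. It remains to see that each trial takes constant time.

Let the *summary* of a word consist of its letter counts, its first and last letters, and its values of $D$, $S$ and $w$. The summary of $uv$ is computed from those of $u$ and $v$ in constant time, because
$$D(uv)=D(u)+j+D(v),\qquad S(uv)=S(u)+S(v)+(D(u)+j)\,w(v),$$
where $j=1$ if there is a descent at the junction and $j=0$ otherwise. Two scans therefore give the summaries of all prefixes and suffixes of $y$. Each candidate consists of a prefix of $y$, at most one further letter, and a suffix of $y$. So its sketch is found in constant time. ∎

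## 4. Proof of Theorem 1

Put $m=k+3=n-\ell$. Call a word of length $m$ *valid* if it ends in $01$ and its letter sum is divisible by $q$.

**Encoder.** Given $z\in\Sigma^k$, choose the letter $c$ that makes $x=z\,c\,0\,1$ valid. Output $x\,h(x)$.

**Decoder.** Let $\hat x$ be the first $m$ letters of the received word. If $\hat x$ is valid, output its first $k$ letters. Otherwise, read the last $\ell$ received letters as $h(x)$, recover $x$ from the remaining letters by Proposition 4, and output the first $k$ letters of $x$.

**Correctness.** An edit that alters the first $k$ letters makes $\hat x$ invalid:

- a substitution changes the letter sum modulo $q$;
- a deletion gives $\hat x_{m-1}=1$;
- an insertion gives $\hat x_m=0$.

So the output is correct when $\hat x$ is valid. When $\hat x$ is invalid, the received word does not begin with $x$, so the edit occurred in $x$. The received word is then $y\,h(x)$ with $y$ near $x$, and Proposition 4 applies.

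Both algorithms take time $O(n)$, and the redundancy is $(\ell+3)\log q=\log n+O_q(1)$. For $q=4$ we have $3^5\cdot64<4^7$, so the redundancy is at most $2\lceil\log_4n\rceil+20\le\lceil\log n\rceil+21$ bits. ∎

## 5. A by-product: the indel encoder

Cai et al. [1] also give a linear-time quaternary encoder that corrects one insertion or deletion and maps $2n-\lceil\log n\rceil-2$ message bits to $n$ letters. This follows from the shifts computed in Lemma 3, with all weights replaced by $1$. The code below is not new: up to reversal it is the differential VT code of Nguyen, Cai and Siegel [6], a form of Tenengolts's code [8].

Let $q=4$ and $L(x)=\sum_iD(x_1\cdots x_i)$, and put
$$C=\Big\{x\in\Sigma^n:\ 4L(x)+\sum_ix_i\equiv0\pmod{4n}\Big\}.$$

**Correction.** Suppose that distinct $x,x'\in C$ give the same word after one deletion each, or after one insertion each. Their letter sums agree modulo $4$, so the same letter $a$ is deleted or inserted in both. We may therefore write $x=pavs$ and $x'=pvas$, where some letter of $v$ differs from $a$. Their letter sums are then equal, so $L(x)\equiv L(x')\pmod n$.

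Put $\varepsilon=D(pav)-D(pv)$ and $\delta=D(x)-D(x')$. The shifts are as in Lemma 3, except that letters of $s$ now have shift $\delta$. Hence
$$L(x)-L(x')=\varepsilon|av|-D(ava)+\delta|s|.$$
Lemma 2(ii) gives $0<D(ava)<|av|$. By Lemma 2(i), both $\varepsilon=D(x)-D(pvs)$ and $\varepsilon-\delta=D(x')-D(pvs)$ lie in $\{0,1\}$. So the difference lies in $(0,n)$ if $\varepsilon=1$ and in $(-n,0)$ if $\varepsilon=0$, a contradiction. The candidate search of Proposition 4, with unit weights, finds the codeword in linear time.

**Encoding.** Put $x_0=0$ and $d_i=(x_i-x_{i-1})\bmod4$. The map $x\mapsto d$ is a bijection of $\Sigma^n$, computable in linear time in both directions. Since $d_1+\dots+d_i=x_i+4D(x_1\cdots x_i)$, the condition defining $C$ reads
$$\sum_{j=1}^n j\,d_{n+1-j}\equiv0\pmod{4n}.$$
Let $t=\lceil\log n\rceil$, so that $2^{t-1}<n\le2^t$. Reserve the low bit of $d_{n+1-j}$ for $j=1,2,4,\dots,2^{t-1}$, and both bits for $j=n$. Fill the other $2n-t-2$ bits with the message.

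The reserved bits can contribute any value $r+cn$ with $0\le r<n$ and $0\le c\le3$, and hence any residue modulo $4n$. Choose them to satisfy the congruence. The redundancy is exactly $\lceil\log n\rceil+2$ bits. ∎

## References

[1] K. Cai, Y. M. Chee, R. Gabrys, H. M. Kiah and T. T. Nguyen, *Optimal codes correcting a single indel/edit for DNA-based data storage*, arXiv preprint, October 2019. Journal version: *Correcting a single indel/edit for DNA-based data storage: linear-time encoders and order-optimality*, IEEE Trans. Inf. Theory 67 (2021), 3438–3451.

[2] R. Gabrys, V. Guruswami, J. Ribeiro and K. Wu, *Beyond single-deletion correcting codes: substitutions and transpositions*, IEEE Trans. Inf. Theory 69 (2023); arXiv:2112.09971.

[3] V. Guruswami and J. Håstad, *Explicit two-deletion codes with redundancy matching the existential bound*, IEEE Trans. Inf. Theory 67 (2021).

[4] V. I. Levenshtein, *Binary codes capable of correcting deletions, insertions, and reversals*, Soviet Physics Doklady 10 (1966), 707–710.

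[5] V. I. Levenshtein, *Asymptotically optimum binary code with correction for losses of one or two adjacent bits*, Problemy Kibernetiki 19 (1967), 293–298.

[6] T. T. Nguyen, K. Cai and P. H. Siegel, *A new version of q-ary Varshamov–Tenengolts codes with more efficient encoders: the differential VT codes and the differential shifted VT codes*, arXiv:2311.04578.

[7] Y. Sun and G. Ge, *Codes for correcting a burst of edits using weighted-summation VT sketch*, IEEE Trans. Inf. Theory, 2025.

[8] G. Tenengolts, *Nonbinary codes, correcting single deletion or insertion*, IEEE Trans. Inf. Theory 30 (1984), 766–769.

[9] Z. Ye and G. Ge, *Substring edit correcting codes and optimal single burst-deletion correcting codes*, arXiv:2610.05696, October 2026.
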